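\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Kahane's inequality for dense sets of characters]{Kahane's inequality for polynomially dense sets of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a subsequence $(w_{n_k})$ of the Walsh system, with $n_k=O(k^{2+\eps})$, which satisfies Kahane's inequality in every Banach space. For each $q>4$ we also construct a set of integers which satisfies this inequality in every Banach space and is not a $\Lambda(q)$-set.
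\end{abstract}
\maketitle

\section{Introduction and main results}

Khintchine's inequality says that all moments of a Rademacher sum are comparable. The sets of characters which retain a part of this property have been studied since the work of Rudin \cite{R}. A set is called a $\Lambda(p)$-set if the norms of $L_p$ and $L_1$ are equivalent on its linear span. Rudin showed that such sets can have polynomial density, and that the property for one exponent does not imply it for all exponents. Bourgain \cite{Bou} proved that, for every $p>2$, a random choice of about $N^{2/p}$ out of $N$ characters has bounded $\Lambda(p)$ constant. This gives $\Lambda(p)$-sets which are not $\Lambda(q)$-sets for any $q>p$. Other proofs can be found in \cite{T,BIK}.

In Banach space theory the coefficients are vectors. For a set $\Lambda$ of characters of a compact abelian group, let $K_p(\Lambda)$ be the smallest constant such that
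\begin{equation}\label{eq:K}
\Big\|\sum_{\gamma\in\Lambda}x_\gamma\gamma\Big\|_{L_p(X)}
\le K_p(\Lambda)\,\Big\|\sum_{\gamma\in\Lambda}x_\gamma\gamma\Big\|_{L_1(X)}
\end{equation}
for \emph{every} Banach space $X$ and every finitely supported family $(x_\gamma)$ in $X$. Kahane \cite{Kah} proved that this constant is finite for the Rademacher functions. His theorem was extended to Sidon sets by Pisier \cite{P} (see also \cite{Kal}) and to the Walsh functions of bounded order by Borell \cite{Bor}. Lata{\l}a and Oleszkiewicz \cite{LO} found the exact value $K_2=\sqrt2$ in the Rademacher case.

These examples are very thin: they contain at most a fixed power of $\log N$ of the first $N$ characters. Moreover, they satisfy \eqref{eq:K} for all finite $p$ at once. This leaves the vector-valued counterparts of the two questions from which the scalar theory started. Can a set of polynomial density satisfy \eqref{eq:K}? Does \eqref{eq:K} for one exponent imply it for all exponents? We know of no earlier answer to either question, nor of a place where they are stated explicitly. Counting solutions of linear equations, which works for scalars and for Schatten classes \cite{H}, has no meaning for a general norm. Random sets fail badly, see Remark \ref{rem:random}.

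We answer the first question positively and the second negatively. Below, $(w_n)_{n\ge0}$ is the Walsh system in the Paley order, so that $w_0,\dots,w_{2^d-1}$ are the products of the first $d$ Rademacher functions.

\begin{theorem}\label{thm:walsh}
\textup{(a)} For every $\eps>0$ there are $p>2$ and integers $n_1<n_2<\dots$ such that
\[
n_k\le C_\eps\,k^{2+\eps}\qquad\text{and}\qquad K_p\big(\{w_{n_k}:k\ge1\}\big)<\infty .
\]
\textup{(b)} For every $2\le p<3+\sqrt3$ there are integers $n_1<n_2<\dots$ of at most polynomial growth such that $K_p(\{w_{n_k}:k\ge1\})<\infty$.
\end{theorem}

The sum of the first $k$ of these functions equals $k$ on a set of measure at least $1/(2n_k)$. Hence neither set is a $\Lambda(q)$-set for large $q$, and in part (a) this holds for all $q>4+2\eps$. The second question has the same answer on the circle.

\begin{theorem}\label{thm:circle}
For every $q>4$ there are $p>2$ and a set $\Lambda\subset\Z$ such that $K_p(\Lambda)<\infty$ and $\Lambda$ is not a $\Lambda(q)$-set.
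\end{theorem}

The proofs combine two known ingredients. The first is the spectral gap argument of \cite{LO}, developed further by Kwapie\'n, Lata{\l}a and Oleszkiewicz \cite{KLO}. It uses the fact that a Rademacher sum has degree one, whereas its norm is an even function. The second is the existence of linear codes with exponentially many words in a ball whose radius is a fixed fraction of the minimum distance. Such codes come from curves with many rational points, and they were used by Dumer, Micciancio and Sudan \cite{DMS} in complexity theory (see also \cite{ABV}). We let the code play the role of the even characters. A related principle, that a large value of a polynomial forces large averages of its modulus, appears in the recent scalar estimate \cite{Sq} for the squares.

Our results fall short of a full analogue of Bourgain's theorem. We do not reach large exponents, we cannot prescribe the critical exponent, and we do not know whether $2+\eps$ in Theorem \ref{thm:walsh} can be lowered. We expect that the first restriction is due to the method.

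\begin{con}
Part \textup{(b)} of Theorem \ref{thm:walsh} holds for every $2\le p<\infty$.
\end{con}

\begin{remark}\label{rem:random}
Let $G$ be a finite abelian group and $1/|G|\le\beta\le1$. Suppose that a scalar polynomial $P$ with spectrum in $\Lambda$ satisfies $P(0)=1$ and $|P(x)|\le\beta$ for $x\ne0$. Then
\[
K_p(\Lambda)\ge \tfrac13\,\beta^{1/p-1}.
\]
Indeed, take $E\subset G$ of normalized measure between $\beta$ and $2\beta$, and put $f(x)=(P(x-e))_{e\in E}\in\ell_\infty(E)$. The norm of $f(x)$ is $1$ on $E$ and at most $\beta$ elsewhere.

For $n$ Walsh functions drawn at random from the first $N$, where $4\log N\le n\le N$, Hoeffding's inequality allows $\beta=2\sqrt{(\log N)/n}$ with probability at least $1-2/N$. For the parabola in $\F_\ell^2$, with $\ell$ an odd prime, one can take $\beta=\ell^{-1/2}$. Thus, for these standard scalar examples of polynomial density, $K_p$ grows like a power of the cardinality.
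\end{remark}

\section{Notation and Preliminaries}

The letter $C$ stands for an absolute constant, and subscripts indicate dependence on parameters. Banach spaces are complex, which is no restriction. Compact groups carry their normalized Haar measure, $\T=\mathbb R/\Z$, and dual groups are written additively. For $p\ge2$ we put
\[
b_p=\frac{p^2}{4(p-1)} .
\]
Thus $b_2=1$, and $b_p<3/2$ exactly when $p<3+\sqrt3$. The Cauchy--Schwarz inequality applied to $\int_b^a t^{p/2-1}\,dt$ gives the Stroock--Varopoulos inequality
\begin{equation}\label{eq:SV}
(a^{p/2}-b^{p/2})^2\le b_p\,(a-b)(a^{p-1}-b^{p-1}),\qquad a,b\ge0 .
\end{equation}

Let $G$ be a compact abelian group. An \emph{energy} on $\widehat G$ is a function of the form
\[
\psi(\gamma)=\int_G\big(1-\gamma(u)\big)\,d\nu(u),
\]
where $\nu$ is a finite, positive and symmetric measure on $G$. Given $r>1$, we say that $\Lambda\subset\widehat G$ is \emph{$r$-separated} if some energy equals $1$ on $\Lambda$ and is at least $r$ at every nonzero element of the subgroup generated by $\Lambda-\Lambda$. We say that $\Lambda$ is \emph{odd} if there is $h\in G$ with $\gamma(h)=-1$ for all $\gamma\in\Lambda$. For example, a finite set of Rademacher functions is odd and $2$-separated.

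The next statement is Kahane's inequality \cite{Kah} together with the contraction principle.

\begin{theorem}\label{thm:kahane}
Let $\eps_j$ be independent random signs and let $z_j$ be independent and uniform on the unit circle. For $1\le p<\infty$ and any finite sequence $(x_j)$ in a Banach space $X$, the norms of $\sum\eps_jx_j$ and $\sum z_jx_j$ in $L_1(X)$ and in $L_p(X)$ are all equivalent, with constants depending only on $p$.
\end{theorem}

The weight $\wt(v)$ of a vector over a finite field is the number of its nonzero coordinates. We need the algebraic geometry codes of Tsfasman, Vl\u adu\c t and Zink \cite{TVZ}, in the form provided by the tower of Garcia and Stichtenoth \cite{GS}.

\begin{theorem}\label{thm:AG}
Let $\ell$ be a prime power, $n\ge1$, $g=\ell^n$ and $m=(\ell-1)g$. For every integer $1\le D\le m-g$ there is a linear subspace $\cC\subset\F_{\ell^2}^m$ of dimension $m-D-g$ all of whose nonzero vectors have weight at least $D$.
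\end{theorem}

Indeed, the $n$-th field of the tower has genus at most $g$ and more than $m$ rational places. One evaluates at $m$ of them the functions whose only pole is at a further rational place and has order at most $m-D$, and passes to a subspace (see \cite[Chapter 2]{St}).

Let $V$ be an additive subgroup of $\F_{\ell^2}^m$. We regard it as the dual of the finite group $\widehat V$. If $\chi$ is a nontrivial additive character of $\F_{\ell^2}$, then
\begin{equation}\label{eq:zeros}
\zeta(v):=1-\frac{\wt(v)}m=\frac1{m\ell^2}\sum_{i=1}^m\sum_{t\in\F_{\ell^2}}\chi(tv_i),\qquad v\in V.
\end{equation}
So $\zeta$ is the Fourier transform of a symmetric probability measure on $\widehat V$, and every positive multiple of $\wt$ is an energy on $V$.

Finally, we use two classical inequalities for a trigonometric polynomial $f$ of degree at most $M\ge1$ on $\T$ (see \cite[Chapter X]{Z}). For $1\le p<\infty$,
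\begin{equation}\label{eq:BN}
\|f'\|_p\le2\pi M\|f\|_p,\qquad \|f\|_\infty\le CM^{1/p}\|f\|_p .
\end{equation}
The first one holds for vector coefficients as well, because $f'$ is the convolution of $f$ with a measure of norm $2\pi M$.

\section{Proof of the main results}

We first show that separated sets satisfy \eqref{eq:K}, and that they can be combined. Then we construct large separated sets. The first lemma is the argument of \cite{LO,KLO} on a general group.

\begin{lem}\label{lem:gap}
Let $p\ge2$ and $r>b_p$. Let $H$ be a closed subgroup of $G$, and let $\psi$ be an energy with $\psi\ge r$ on $H^\perp\setminus\{0\}$. Suppose that $f:G\to X$ is a polynomial with spectrum in $\{\psi=1\}$, and that $\varphi=\|f\|_X$ is invariant under translations by $H$. Then
\[
\|f\|_{L_p(X)}\le\Big(\frac r{r-b_p}\Big)^{1-1/p}\|f\|_{L_1(X)} .
\]
\end{lem}

\begin{proof}
Let $\nu$ be the measure defining $\psi$, and put
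\[
Lh(x)=\int_G\big(h(x)-h(x+u)\big)\,d\nu(u).
\]
Then $L\gamma=\psi(\gamma)\gamma$ for every character, so $Lf=f$. Fix $x$ and choose $x^*$ in the unit ball of $X^*$ with $x^*(f(x))=\varphi(x)$. Since $\varphi(x+u)\ge\operatorname{Re}x^*(f(x+u))$, we get
\[
L\varphi(x)\le\operatorname{Re}x^*(Lf(x))=\varphi(x).
\]
As $\nu$ is symmetric, real functions $h_1,h_2$ satisfy
\[
\langle Lh_1,h_2\rangle=\frac12\iint\big(h_1(x)-h_1(x+u)\big)\big(h_2(x)-h_2(x+u)\big)\,d\nu(u)\,dx .
\]
Put $h=\varphi^{p/2}$. By \eqref{eq:SV},
\[
\langle Lh,h\rangle\le b_p\langle L\varphi,\varphi^{p-1}\rangle\le b_p\|h\|_2^2 .
\]
On the other hand, the spectrum of $h$ lies in $H^\perp$, so Parseval's identity gives
\[
\langle Lh,h\rangle\ge r\big(\|h\|_2^2-\|h\|_1^2\big).
\]
Hence $(r-b_p)\|\varphi\|_p^p\le r\|\varphi\|_{p/2}^p$. It remains to insert H\"older's inequality
$\|\varphi\|_{p/2}\le\|\varphi\|_1^{1/(p-1)}\|\varphi\|_p^{(p-2)/(p-1)}$.
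\end{proof}

\begin{lem}\label{lem:combine}
Let $p\ge2$ and $r>b_p$.

\textup{(i)} Let $\Lambda_j\subset\widehat{G_j}$, $j\ge1$, be odd and $r$-separated. Their union, viewed as a set of characters of $\prod_jG_j$, satisfies $K_p(\bigcup_j\Lambda_j)\le C_{p,r}$.

\textup{(ii)} For $\Lambda\subset\widehat G$ and $\Lambda'\subset\widehat{G'}$ one has $K_p(\Lambda\times\Lambda')\le K_p(\Lambda)K_p(\Lambda')$.
\end{lem}

\begin{proof}
(i) We may assume that there are finitely many groups. Let $f(x)=\sum_jf_j(x_j)$, where $f_j$ has spectrum in $\Lambda_j$. Let $Y=L_p(X)$, taken over the probability space of the variables $z_j$, and define the $Y$-valued polynomial
\[
F(x)=\sum_jz_jf_j(x_j).
\]
Denote by $H_j$ the annihilator of $\Lambda_j-\Lambda_j$. A translation by an element of $H_j$ multiplies $f_j$ by a scalar of modulus one. Therefore $\|F\|_Y$ is invariant under $H=\prod_jH_j$. The sum of the energies associated with the sets $\Lambda_j$ equals $1$ on their union and is at least $r$ on $H^\perp\setminus\{0\}$. So Lemma \ref{lem:gap} applies to $F$.

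Since the sets are odd, $\sum_j\eps_jf_j$ is a translate of $f$ for every choice of signs. Using Theorem \ref{thm:kahane} at each point $x$, we conclude that
\[
\|f\|_{L_p(X)}\le C_p\|F\|_{L_p(Y)}\le C_{p,r}\|F\|_{L_1(Y)}\le C'_{p,r}\|f\|_{L_1(X)} .
\]

(ii) Apply \eqref{eq:K} in the second variable, and then in the first variable with the Banach space $L_1(G';X)$.
\end{proof}

The next lemma is the averaging argument for locally dense codes (compare \cite{DMS}), with the two choices of parameters that we need.

\begin{lem}\label{lem:code}
Let $s\ge5$ be an integer, and let $\ell$ be a prime power which is large enough in terms of $s$. Let $n\ge1$, $g=\ell^n$ and $m=(\ell-1)g$. Consider the two cases
\begin{align*}
\textup{(a)}\quad & w=m-(s+2)g, && D=m-(s+1)g,\\
\textup{(b)}\quad & w=2sg, && D=(3s-2)g,
\end{align*}
and let $\cC$ be given by Theorem \ref{thm:AG}. Then some coset $y+\cC\ne\cC$ contains a set $\Lambda$ of vectors of weight $w$ such that $|\Lambda|\ge\ell^{(s-3)g}$ in case \textup{(a)} and $|\Lambda|\ge\ell^g$ in case \textup{(b)}. This set is $(D/w)$-separated in the additive group $V$ generated by $y$ and $\cC$.
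\end{lem}

\begin{proof}
There are $\binom mw(\ell^2-1)^w$ vectors of weight $w$, and $\cC$ has $\ell^{2(D+g)}$ cosets. None of these vectors lies in $\cC$, because $0<w<D$. Also $(1-\ell^{-2})^m\ge(1-\ell^{-1})^g\ge2^{-g}$. So some coset contains at least
\[
\binom mw\,2^{-g}\,\ell^{-2(D-w+g)}
\]
of them. Now use $\binom mk\ge(m/k)^k$, with $k=m-w$ in case (a) and $k=w$ in case (b). The $g$-th root of the last expression is at least
\[
\frac1{2\ell^4}\Big(\frac{\ell-1}{s+2}\Big)^{s+2}
\qquad\text{and}\qquad
\frac1{2\ell^{2s-2}}\Big(\frac{\ell-1}{2s}\Big)^{2s},
\]
respectively. For large $\ell$ these numbers exceed $\ell^{s-3}$ and $\ell$. Finally, $\Lambda-\Lambda\subset\cC$, so the energy $\wt/w$ shows that $\Lambda$ is $(D/w)$-separated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walsh}]
Fix $s$, and apply Lemma \ref{lem:code} with $\ell$ a large power of $2$. Then $\cC$ has index two in $V$, so $\Lambda$ is odd. We identify $V$ with the group of Walsh functions in $d_n=\log_2|V|$ variables. Here $d_n=a\ell^n+1$, where $a\ge1$ does not depend on $n$. In particular,
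\begin{equation}\label{eq:dn}
2d_n\le d_{n+1}\le\ell d_n .
\end{equation}
We have $|V|=2\ell^{2sg}$ in case (a) and $|V|\le\ell^{2\ell g}$ in case (b). Thus for every $n$ we obtain an odd $r$-separated set of at least $2^{\alpha d_n}$ Walsh functions in $d_n$ variables, where
\[
\textup{(a)}\quad r=\frac{\ell-s-2}{\ell-s-3},\ \ \alpha=\frac{s-3}{2s+1};
\qquad
\textup{(b)}\quad r=\frac32-\frac1s,\ \ \alpha=\frac1{2\ell}.
\]

It remains to arrange these sets so that the density is large at every scale. Fix an integer $M$ and put $J=M^2$. List the sets in the order of increasing $n$, repeating each of them $M$ times. Place them on consecutive disjoint blocks of Rademacher functions, and call them $\Lambda_1,\Lambda_2,\dots$ Let $\Delta_j$ be the total length of the first $j$ blocks. By \eqref{eq:dn}, each block is at least twice and at most $\ell$ times as long as the block $M$ places before it. Hence, for $j>J$,
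\begin{equation}\label{eq:Delta}
\Delta_{j-J}\le2^{-M}\Delta_j,\qquad \Delta_{j+1}\le(1+\ell/M)\Delta_j .
\end{equation}

For $1\le i\le J$ let $\Gamma_i$ be the union of the sets $\Lambda_j$ with $j\equiv i\pmod J$. Let $\Gamma$ consist of all products $\gamma_1\cdots\gamma_J$ of Walsh functions $\gamma_i\in\Gamma_i$. The sets $\Gamma_i$ involve disjoint families of variables. So the two parts of Lemma \ref{lem:combine} give
\[
K_p(\Gamma)\le C_{p,r}^{\,J}<\infty\qquad\text{whenever } b_p<r .
\]

Let $2^{\Delta_j}\le N<2^{\Delta_{j+1}}$ with $j>J$. The products of one function from each of $\Lambda_{j-J+1},\dots,\Lambda_j$ are distinct elements of $\Gamma$ with Paley index less than $N$. By \eqref{eq:Delta}, their number is at least
\[
2^{\alpha(\Delta_j-\Delta_{j-J})}\ge N^{\beta},\qquad\text{where }\ \beta=\alpha\,\frac{1-2^{-M}}{1+\ell/M}.
\]
Writing $\Gamma=\{w_{n_k}:k\ge1\}$ with $n_k$ increasing, we get $n_k\le k^{1/\beta}$ for all large $k$.

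To prove part (a), we use case (a). Choose $s$, then $\ell$, then $M$, so that $1/\beta\le2+\eps$, and take $p>2$ with $b_p<r$. To prove part (b), we use case (b) with $s$ so large that $b_p<3/2-1/s$.
\end{proof}

For Theorem \ref{thm:circle} we lift the construction to a torus. This creates new frequencies, the multiples of $\ell$, on which the weight vanishes. A Gaussian factor takes care of the long ones, and one congruence removes the short ones.

\begin{lem}\label{lem:torus}
Let $s\ge5$, and let $\ell$ be a prime which is large enough in terms of $s$. For all large $n$, with $g=\ell^n$ and $d=2sg+1$, there is a $(1+\frac1{2\ell})$-separated set $A\subset\{0,\dots,\ell-1\}^d\subset\Z^d$ with $|A|\ge\ell^{(s-4)g}$.
\end{lem}

\begin{proof}
Take $\cC$, $V$ and $\Lambda$ from case (a) of Lemma \ref{lem:code}. Then $V\cong\F_\ell^d$, and the function $\zeta$ from \eqref{eq:zeros} satisfies
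\[
\zeta=\frac{s+2}{\ell-1}\ \text{ on }\Lambda,\qquad
\zeta\le\eta:=\frac{s+1}{\ell-1}\ \text{ on }\cC\setminus\{0\}.
\]
Let $\pi:\Z^d\to V$ be the reduction modulo $\ell$, and let $A_0\subset\{0,\dots,\ell-1\}^d$ be the lift of $\Lambda$. Define $t>0$ by $e^{-t}(s+2)=s+3/2$, and put
\[
\rho(v)=\zeta(\pi v)\exp\Big(-\frac{t|v|^2}{d\ell^2}\Big),\qquad v\in\Z^d,
\]
where $|v|$ is the Euclidean norm. Each factor is the Fourier transform of a symmetric probability measure on $\T^d$, and hence so is $\rho$.

Let $B=\{u\in\Z^d:0<|u|^2\le t^{-1}d\log\ell\}$. A comparison of volumes gives $|B|\le R:=\lceil(C_s\log\ell)^{d/2}\rceil$. Choose a prime $P$ with $R<P\le2R$. For large $n$ we have $P>\ell$. No $u\in B$ vanishes modulo $P$, since otherwise $B$ would contain the $P$ vectors $ju/P$, $1\le j\le P$. A random linear form $\Z^d\to\F_P$ therefore vanishes at each point of $B$ with probability $1/P$. As $|B|<P$, some linear form $\omega$ has no zero in $B$.

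Let $A$ be a largest subset of $A_0$ on which both $|v|^2$ and $\omega(v)$ are constant. If $\ell$ and then $n$ are large enough,
\[
|A|\ge\frac{\ell^{(s-3)g}}{Pd\ell^2}\ge\ell^{(s-4)g}.
\]
On $A$ the function $\rho$ takes a constant value $\theta$ with $\frac{s+3/2}{\ell-1}\le\theta<1$.

Let $v\ne0$ belong to the group generated by $A-A$. Then $\pi v\in\cC$ and $\omega(v)=0$. If $\pi v\ne0$, then $\rho(v)\le\eta$. Otherwise $v=\ell u$ with $\omega(u)=0$. In this case $u\notin B$, and $\rho(v)\le1/\ell\le\eta$. So the energy $\psi=(1-\rho)/(1-\theta)$ equals $1$ on $A$, while
\[
\psi(v)\ge1+\frac{\theta-\eta}{1-\theta}\ge1+\frac1{2\ell}.\qedhere
\]
\end{proof}

The last lemma is a form of the lacunary transference that goes back to Meyer \cite{M}. We include its short proof.

\begin{lem}\label{lem:transfer}
Let $F$ be an $X$-valued trigonometric polynomial on $\T^2$ of degree at most $M$ in the first variable. For all integers $N\ge1$ and all $1\le p<\infty$,
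\[
\Big|\,\|F(t,Nt)\|_{L_p(\T;X)}-\|F\|_{L_p(\T^2;X)}\Big|\le\frac{2\pi M}N\,\|F\|_{L_p(\T^2;X)} .
\]
\end{lem}

\begin{proof}
If $(t,u)$ is uniform on $\T\times[0,1/N]$, then $(t+u,Nt)$ is uniform on $\T^2$. Moreover,
\[
\|F(t,Nt)-F(t+u,Nt)\|\le\int_0^{1/N}\|\partial_1F(t+v,Nt)\|\,dv .
\]
By Jensen's inequality, the $L_p$ norm of the right-hand side is at most $N^{-1}\|\partial_1F\|_{L_p(\T^2;X)}$. Now apply \eqref{eq:BN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Since $q>4$, we can fix $s$ with $(s-4)/2-2s/q\ge1$. Let $\ell$ be a large prime, and let $A_n$ be the sets from Lemma \ref{lem:torus}. The sum $f_n$ of the characters in $A_n$ satisfies $\|f_n\|_\infty=\|f_n\|_2^2=|A_n|$. Applying the second inequality of \eqref{eq:BN} in each of the $d=2sg+1$ variables, we get
\begin{equation}\label{eq:fail}
\frac{\|f_n\|_q}{\|f_n\|_2}\ge\frac{|A_n|^{1/2}}{(C\ell^{1/q})^d}
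\ge\frac1{C\ell^{1/q}}\Big(\frac{\ell}{C^{2s}}\Big)^g .
\end{equation}
This tends to infinity with $n$, provided that $\ell>C^{2s}$.

Replace $A_n$ by $A_n\times\{1\}\subset\Z^{d+1}$. The new set is odd and satisfies the same bound \eqref{eq:fail}. It is still $(1+\frac1{2\ell})$-separated, with an energy that ignores the last coordinate. Place these sets on disjoint blocks of coordinates of $\T^{\mathbb N}$, and let $\Gamma$ be their union. By Lemma \ref{lem:combine}, $K_p(\Gamma)<\infty$ for some $p>2$. By \eqref{eq:fail}, $\Gamma$ is not a $\Lambda(q)$-set.

Put $N_1=1$ and $N_{j+1}=2^{j+5}\ell\,(N_1+\dots+N_j)$. All coordinates of the elements of $\Gamma$ lie in $\{0,\dots,\ell-1\}$, so the map $v\mapsto\sum_jv_jN_j$ is injective on $\Gamma$. Let $\Lambda\subset\Z$ be its image. For an $X$-valued polynomial $F$ with spectrum in $\Gamma$, put
\[
F_j(t,x_{j+1},x_{j+2},\dots)=F(N_1t,\dots,N_jt,x_{j+1},x_{j+2},\dots).
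\]
Then $F_1=F$, and for large $j$ the function $F_j$ is the polynomial on $\T$ with spectrum in $\Lambda$ and with the same coefficients as $F$. The degree of $F_j$ in $t$ is at most $\ell(N_1+\dots+N_j)$. Let $1\le u<\infty$. We apply Lemma \ref{lem:transfer} in the variables $(t,x_{j+1})$, absorbing the remaining variables into the Banach space $L_u(X)$, and obtain
\[
\big|\,\|F_{j+1}\|_{L_u(X)}-\|F_j\|_{L_u(X)}\big|\le2^{-j-2}\|F_j\|_{L_u(X)} .
\]
So the passage from $\Gamma$ to $\Lambda$ changes every $L_u(X)$ norm by a factor between $1/2$ and $2$. Hence $K_p(\Lambda)\le4K_p(\Gamma)<\infty$, and $\Lambda$ is not a $\Lambda(q)$-set.
\end{proof}

\end{document}
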